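\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Xor}{\text{\upshape\textsc{Xor}}}
\newcommand{\bool}{\{0,1\}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator*{\Exp}{\mathbb{E}}

\title{A Short Top-Down Lower Bound for Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\small
{\bf Abstract.}
We give a short, self-contained top-down proof that depth-$4$ circuits for the
$n$-bit parity have size $2^{\Omega(n^{1/3})}$. The proof descends the circuit
greedily, guided by a single number: the fraction of inputs that must be deleted
before no $1$-input is a limit of $0$-inputs. It uses no sunflowers, no entropy,
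and no estimate on the size of a mirror set. The same argument gives the optimal
exponent $1/(d-1)$ at every depth $d$.
\end{quote}

\section{Introduction}

Lower bounds for small-depth circuits were first proved \emph{bottom-up}. Random
restrictions~\cite{FSS84,Ajt83,Yao85} led to H{\aa}stad's switching lemma and the
tight bound $2^{\Omega(n^{1/(d-1)})}$ for depth-$d$ circuits computing
parity~\cite{Has86}. Polynomial approximation~\cite{Raz87,Smo87} gives about half
of this exponent, as does its recent game version~\cite{KR26}. A \emph{top-down}
proof instead follows one path from the output gate to an input literal. Such
proofs have long been known for depth~$3$~\cite{HJP95,PPZ99,MW19}. Beyond that
depth, the closest earlier arguments are the following.
\begin{enumerate}
\item G\"o\"os, Riazanov, Sofronova, and Sokolov~\cite{GRSS23} proved the bound
$2^{n^{1/3-o(1)}}$ for depth $4$. They build a large \emph{mirror set} using robust
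sunflowers~\cite{ALWZ21}, and then apply an entropic block unpredictability lemma.

\item Korten~\cite[Section~2]{Kor26} handles every constant depth, by an argument
that he credits to the AI system GPT-6 Astra. It builds large mirror sets from
Pajor's lemma~\cite{Paj85}, an inequality for downward-closed families, an entropy
lemma, and a min-entropy count. The exponent decays exponentially with $d$, but with
tuned parameters it is $1/3$ at depth $4$. This is the simplest earlier top-down
proof that we know.

\item Korten~\cite[Sections~3--4]{Kor26} also reaches $2^{\epsilon_d n^{1/(d-1)}}$,
where $\epsilon_d>0$ depends on $d$. This takes a quantitative notion of limit and
a ``light patterns lemma'', proved with a harmonic mean transform.
\end{enumerate}

All three arguments have to show that a mirror set is large. We show that, with a
different invariant, one mirror \emph{point} is enough. This gives a simpler proof
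of the main theorem of~\cite{GRSS23}, without the $o(1)$ loss.

\begin{theorem}\label{thm:main}
A depth-$4$ circuit for the parity of $n$ bits must have $2^{\Omega(n^{1/3})}$ gates.
\end{theorem}

The proof rests on one induction on the dimension of the cube and one use of
Jensen's inequality. It also works at every constant depth with the optimal
exponent, so the additional tools in item~3 are not needed for parity. Read from the
bottom up, the same lemmas recover H{\aa}stad's theorem with a constant independent
of the depth, without a switching lemma or any reduction of the bottom fanin.

\begin{theorem}\label{thm:all}
For all $d,n\ge 2$, a depth-$d$ circuit for the parity of $n$ bits has at least
$2^{\frac15 (n/4)^{1/(d-1)}-3}$ gates.
\end{theorem}

\paragraph{Sources of the ideas.}
Limits go back to Sipser~\cite{Sip84} and to~\cite{HJP95}. Their probabilistic form,
the idea of mirroring, and the use of shattering inside a random subcube are
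from~\cite{GRSS23}. Up to constants, our definition of a $p$-limit is Korten's, and
Lemma~\ref{lem:mirror} is his mirror set lemma~\cite[Lemma~2]{Kor26} with the size
guarantee dropped. We prove it in full, keeping his reduction to shattering and
shortening the rest. The new ingredient is the cost measure of
Section~\ref{sec:cost}, which lets this weak lemma be iterated. Discarding a few
inputs per gate is familiar from the approximation method~\cite{Raz87} and from
dag-like lifting~\cite{GGKS20}.

\section{Proof overview}

Circuits consist of $\land$ and $\lor$ gates of unbounded fanin. Negations may appear
anywhere and count towards neither size nor depth. We write $\Xor$ for the parity of
$n\ge2$ bits and $\mu(X)\coloneqq|X|/2^m$ for the density of a set
$X\subseteq\bool^m$. A \emph{$p$-random} subset contains each element independently
with probability $p$. Logarithms are in base~$2$.

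\subsection{Limits and mirror points}

For $x\in\bool^n$ and $R\subseteq[n]$, let $C(x,R)$ be the subcube of strings that
agree with $x$ outside $R$. Call $x$ a \emph{$p$-limit} of $Y\subseteq\bool^n$ if, for
a $p$-random $\bm R\subseteq[n]$,
\[
\Pr[\,C(x,\bm R)\cap Y\neq\emptyset\,]~\ge~1/2 .
\]
This property is preserved when $Y$ or $p$ grows.

Suppose that some $1$-input $x$ of a gate is a $p$-limit of its $0$-inputs. For parity
this happens already at $p=2/n$, whereas for a literal it forces $p\ge1/2$. So we try
to carry the property down the circuit while keeping $p$ small. At an $\lor$-gate we
simply move to a subcircuit that accepts $x$. At an $\land$-gate the $0$-inputs and
$1$-inputs must first trade places. The next lemma, proved in
Section~\ref{sec:mirror}, does this at the price of increasing $p$.

\begin{lemma}[Mirror point]\label{lem:mirror}
Let $k\ge1$, $p>0$, and $q\coloneqq5kp<1$. Let $X,Y\subseteq\bool^n$. If
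$\mu(X)\ge2^{-k}$ and every $x\in X$ is a $p$-limit of $Y$, then some $y\in Y$ is a
$q$-limit of $X$.
\end{lemma}

\begin{remark}[Tightness]
An example from~\cite{GRSS23} shows that the factor $k$ is needed. Fix $k$ disjoint
blocks of $w$ coordinates. Let $X$ consist of the strings that are even on every
block, and let $Y$ be its complement. Each $x\in X$ is a $p$-limit of $Y$ for
$p=1/(kw)$, but no $y\in Y$ is a $q$-limit of $X$ for $q<1/(2w)=kp/2$.
\end{remark}

\subsection{Limits that survive deletion}\label{sec:cost}

\paragraph{The challenge: iterating the lemma.}
Lemma~\ref{lem:mirror} takes a dense set of limits and returns only one. The earlier
proofs therefore strengthen the conclusion and find many mirror points. With the
present definition of a limit this must be lossy, since $Y$ itself can be very
sparse~\cite[Section~3]{Kor26}.

\paragraph{The solution: count deletions.}
We ask instead that \emph{some} limit remains after \emph{any} small set of inputs is
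deleted. To verify this for a given deleted set, one point suffices. Yet it implies
that the limits are dense, since otherwise we could delete them all.

Formally, let $f\colon\bool^n\to\bool$. A set $E\subseteq\bool^n$ \emph{clears $f$ at
rate $p$} if
\[
\text{no point of $f^{-1}(1)\setminus E$ is a $p$-limit of $f^{-1}(0)\setminus E$.}
\]
The whole cube always clears $f$, and clearing is preserved when $E$ grows or $p$
shrinks. Define
\[
\cost_p(f)~\coloneqq~\min\{\,\mu(E): E\text{ clears $f$ at rate $p$}\,\}.
\]
We need four properties of this measure, which are checked in
Section~\ref{sec:props}.

\begin{lemma}[Properties of cost]\label{lem:cost}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*),noitemsep]
\item \emph{Parity:} $\cost_{2/n}(f)>1/8$ for $f\in\{\Xor,\neg\Xor\}$.
\item \emph{Literals:} $\cost_p(f)=0$ if $f$ is a literal and $p<1/2$.
\item \emph{Disjunction:} $\cost_p(f_1\lor\dots\lor f_t)\le\sum_i\cost_p(f_i)$.
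\item \emph{Negation:} $\cost_{5kp}(\neg f)\ge\cost_p(f)-2^{-k}$ if $k\ge1$ and
$0<5kp<1$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

Take a depth-$4$ circuit for $\Xor$ with $S$ gates. Push the negations to the inputs,
merge adjacent gates of the same type, and pad short paths with gates of fanin one.
If the top gate is $\land$, negate the circuit using De Morgan's laws. We obtain a
circuit $\Pi$ of type $\lor\circ\land\circ\lor\circ\land$ over literals that computes
$\Xor$ or $\neg\Xor$ and has all fanins at most $s\coloneqq2S+2n$. Set
\[
k\coloneqq\log(64s^3)
\qquad\text{and}\qquad
p_i\coloneqq(5k)^i\cdot 2/n\quad\text{for } i=0,1,2,3 .
\]
We will show that $p_3=250k^3/n\ge1/2$. This gives $k\ge n^{1/3}/8$, that is,
$s\ge2^{n^{1/3}/24-2}$, and the theorem follows. So assume that $p_3<1/2$. In each
step we move to the costliest subcircuit and negate it. The letters (a)--(d) refer to
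Lemma~\ref{lem:cost}.

\subsubsection*{First step}
By (a) and (c), some subcircuit feeding the top gate of $\Pi$ has cost at least
$1/(8s)$ at rate $p_0$. Its negation $\Sigma$ has type $\lor\circ\land\circ\lor$, and
by (d),
\[
\cost_{p_1}(\Sigma)~\ge~\frac1{8s}-2^{-k}~\ge~\frac1{16s}.
\]

\subsubsection*{Second step}
Let $\Delta$ be the negation of the costliest CNF of $\Sigma$ at rate $p_1$. Then
$\Delta$ is a DNF, and by (c) and (d),
\[
\cost_{p_2}(\Delta)~\ge~\frac1{16s^2}-2^{-k}~\ge~\frac1{32s^2}.
\]

\subsubsection*{Third step}
Let $\Lambda$ be the negation of the costliest term of $\Delta$ at rate $p_2$. Then
$\Lambda$ is a clause, and by (c) and (d),
\[
\cost_{p_3}(\Lambda)~\ge~\frac1{32s^3}-2^{-k}~>~0.
\]

\subsubsection*{Final step}
The clause $\Lambda$ is a disjunction of literals and $p_3<1/2$, so (b) and (c) give
$\cost_{p_3}(\Lambda)=0$. This contradiction proves Theorem~\ref{thm:main}.\qed

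\subsection{Proof of Lemma~\ref{lem:cost}}\label{sec:props}

\paragraph{(a)}
Let $\mu(E)\le1/8$. Sample a uniform $\bm x\in f^{-1}(1)$ and an independent
$(2/n)$-random $\bm R\subseteq[n]$. Obtain $\bm y$ from $\bm x$ by flipping the least
coordinate of $\bm R$, or coordinate $1$ if $\bm R=\emptyset$. Then $\bm y$ is uniform
in $f^{-1}(0)$, so
\[
\Pr[\bm x\in E]+\Pr[\bm y\in E]+\Pr[\bm R=\emptyset]~\le~2\mu(E)+e^{-2}~<~1/2 .
\]
Fix a value $x$ of $\bm x$ given which, with probability at least $1/2$, none of these
three events occurs. Then $x$ lies in $f^{-1}(1)\setminus E$ and is a $(2/n)$-limit of
$f^{-1}(0)\setminus E$. Hence $E$ does not clear $f$ at rate $2/n$.

\paragraph{(b)}
A literal on variable $i$ is constant on $C(x,\bm R)$ unless $i\in\bm R$, which has
probability $p<1/2$. So the empty set clears it.

\paragraph{(c)}
Let $f\coloneqq f_1\lor\dots\lor f_t$. If $f(x)=1$, then $f_i(x)=1$ for some $i$, and
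$f^{-1}(0)\subseteq f_i^{-1}(0)$. So if $x$ is a $p$-limit of $f^{-1}(0)\setminus E$,
it is also a $p$-limit of $f_i^{-1}(0)\setminus E$. Therefore
\begin{equation}\label{eq:or}
\text{a set that clears every $f_i$ at rate $p$ also clears $f$ at rate $p$.}
\end{equation}
Apply this to the union of smallest clearing sets for $f_1,\dots,f_t$.

\paragraph{(d)}
Let $E$ clear $\neg f$ at rate $5kp$. Put $Y\coloneqq f^{-1}(0)\setminus E$, and let
$X$ be the set of points of $f^{-1}(1)\setminus E$ that are $p$-limits of $Y$. By the
choice of $E$, no point of $Y$ is a $5kp$-limit of $X$. Lemma~\ref{lem:mirror} then
forces $\mu(X)<2^{-k}$. By the definition of $X$, the set $E\cup X$ clears $f$ at rate
$p$. Thus
\begin{equation}\label{eq:not}
\text{if $E$ clears $\neg f$ at rate $5kp$, then $E\cup X$ clears $f$ at rate $p$ for
some $X$ with $\mu(X)<2^{-k}$.}
\end{equation}
Taking $E$ as small as possible gives (d).\qed

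\subsection{Larger depths}

At depth $d$, the same walk takes $d-1$ steps with $k\coloneqq3+(d-1)\log(2s)$. After
$i$ steps the cost at rate $p_i$ is at least $(2s)^{-i}/8$, so the final step forces
$p_{d-1}\ge1/2$, that is, $5k\ge(n/4)^{1/(d-1)}$. This is a top-down proof of the
optimal exponent for every constant $d$. It loses a factor $d-1$ in $\log s$, because
a gate is charged once for every path that reaches it. Charging each gate only once
removes this loss.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let the circuit have $S$ gates, put $k\coloneqq\log(8S)$, and suppose that
$5k<(n/4)^{1/(d-1)}$. Define $q_h\coloneqq(5k)^{d-1-h}\cdot2/n$, so that $q_0<1/2$.
The \emph{height} of a gate is the depth of the subcircuit rooted at it.

Start with $E=\emptyset$, which clears every literal at rate $q_0$. We visit the gates
in order of height and enlarge $E$ so that it clears both $g$ and $\neg g$ at rate
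$q_h$ for every visited gate $g$ of height $h$. When we reach $g$, one of $g$ and
$\neg g$, call it $f$, is a disjunction of functions that $E$ already clears at rate
$q_{h-1}$. By~\eqref{eq:or}, $E$ clears $f$ at rate $q_{h-1}$, and hence at rate $q_h$.
By~\eqref{eq:not}, adding a set of density below $2^{-k}$ makes $E$ clear $\neg f$ at
rate $q_h$ too.

At the output gate, $f$ is $\Xor$ or $\neg\Xor$, and it is cleared at rate
$q_{d-1}=2/n$ by a set of density at most $S2^{-k}=1/8$. This contradicts
Lemma~\ref{lem:cost}(a).
\end{proof}

\section{Mirror point lemma}\label{sec:mirror}

It remains to prove Lemma~\ref{lem:mirror}. We first show that a dense set usually
shatters a small random set of coordinates (Section~\ref{sec:shatter}), and then apply
this inside a random subcube (Section~\ref{sec:mirror-proof}).

\subsection{Shattering a random set}\label{sec:shatter}

A set $Z\subseteq\bool^m$ \emph{shatters} $P\subseteq[m]$ if
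$\{z_P:z\in Z\}=\bool^P$. Bounds like the next one are derived from Pajor's lemma
in~\cite{GRSS23,Kor26}. It is quicker to run the usual Sauer--Shelah
induction~\cite{Sau72,She72} on the probability itself.

\begin{lemma}\label{lem:shatter}
Let $Z\subseteq\bool^m$ and let $\bm P\subseteq[m]$ be $r$-random, where $0<r\le1/2$.
Then
\[
\Pr[\,Z\text{ shatters }\bm P\,]~\ge~\mu(Z)^{2r}.
\]
\end{lemma}

\begin{proof}
We use induction on $m$. The claim is trivial if $m=0$ or $Z=\emptyset$. Otherwise let
$Z_b\coloneqq\{z\in\bool^{m-1}:zb\in Z\}$ for $b\in\bool$. The densities of
$Z_0\cup Z_1$ and $Z_0\cap Z_1$ sum to $2\mu(Z)$, so they equal $(1+t)\mu(Z)$ and
$(1-t)\mu(Z)$ for some $t\in[0,1]$.

Let $P\subseteq[m-1]$. If $Z_0\cup Z_1$ shatters $P$, then $Z$ shatters $P$. If
$Z_0\cap Z_1$ shatters $P$, then $Z$ shatters $P\cup\{m\}$. Conditioning on whether
$m\in\bm P$ and using the induction hypothesis, we get
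\[
\Pr[\,Z\text{ shatters }\bm P\,]
~\ge~\mu(Z)^{2r}\cdot\big[(1-r)(1+t)^{2r}+r(1-t)^{2r}\big].
\]
The bracket is concave in $t$ because $2r\le1$, so it suffices to check that it is at
least $1$ at both ends of $[0,1]$. At $t=0$ it equals $1$. At $t=1$ it equals
$(1-r)4^r$. This is at least $1$, since the convex function $4^{-r}$ agrees with $1-r$
at $r=0$ and $r=1/2$ and so lies below it in between.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mirror}}\label{sec:mirror-proof}

Sample independently a uniform $\bm x\in X$, a $p$-random $\bm R\subseteq[n]$, and a
$q$-random $\bm Q\subseteq[n]$. Let $G$ be the event that
\[
C(y,\bm Q)\cap X\neq\emptyset\quad\text{for every }y\in C(\bm x,\bm R).
\]
Suppose that no point of $Y$ is a $q$-limit of $X$. With probability at least $1/2$,
the subcube $C(\bm x,\bm R)$ contains a point of $Y$. Choose such a point $y$ as a
function of $(\bm x,\bm R)$. Since $\bm Q$ is independent of this choice, $C(y,\bm Q)$
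then misses $X$ with probability at least $1/2$. Hence $\Pr[G]\le3/4$. We reach a
contradiction by showing that $\Pr[G]>3/4$.

Put $\bm T\coloneqq\bm R\cup\bm Q$ and $\bm P\coloneqq\bm R\setminus\bm Q$, and view
$\bm Z\coloneqq X\cap C(\bm x,\bm T)$ as a subset of $\bool^{\bm T}$. If $\bm Z$
shatters $\bm P$, then $G$ holds. Indeed, given $y\in C(\bm x,\bm R)$, pick
$z\in\bm Z$ that agrees with $y$ on $\bm P$. Both strings agree with $\bm x$ outside
$\bm T$, so they differ only inside $\bm Q$, and $z\in C(y,\bm Q)\cap X$.

Now condition on any value $T$ of $\bm T$. Then $\bm P$ is an $r$-random subset of $T$,
independent of $\bm x$, where
\[
0~<~r\coloneqq\frac{p(1-q)}{q+p(1-q)}~\le~\frac pq~=~\frac1{5k}.
\]
The subcubes with free coordinates $T$ partition $\bool^n$. Let $\bm\beta$ be the
density of $X$ within a uniformly random one of them, so that
$\Exp[\bm\beta]=\mu(X)$. The point $\bm x$ falls into each subcube with probability
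proportional to the density of $X$ there. By Lemma~\ref{lem:shatter} and Jensen's
inequality,
\[
\Pr[G\mid\bm T=T]
~\ge~\Exp\big[\mu(\bm Z)^{2r}\mid\bm T=T\big]
~=~\frac{\Exp[\bm\beta^{1+2r}]}{\mu(X)}
~\ge~\mu(X)^{2r}
~\ge~2^{-2/5}
~>~\frac34 .
\]
This holds for every $T$, so $\Pr[G]>3/4$.\qed

\end{document}
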